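\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\D{\mathbb D}
\newcommand\K{\mathcal K}
\newcommand\Qc{\mathcal Q}
\newcommand\Pc{\mathcal P}
\newcommand\ff{\mathbf f}

\title{Curvature of minimal graphs with prescribed slope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conformal minimal surface, minimal graph, curvature, Scherk surface}
\subjclass[2020]{53A10, 31A05}

\begin{document}

\begin{abstract}
We study the largest curvature that a minimal graph over the unit disk can have above the origin when the slope there is prescribed. With $W^2=1+|\nabla\ff|^2$, we prove that
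\[
W^2|\K|<\frac{\pi^2}{4}\Big(1+\frac1{1+\kappa|\nabla \ff|^2}\Big),\qquad \kappa=\frac{\pi^2}{2\pi^2+4},
\]
and that $\kappa$ is best possible. At every nonzero slope this improves the inequality $W^2|\K|<\pi^2/2$ of Kalaj and Zhu, by a factor which tends to $2$. We express the optimal bound for each slope as a maximum over an explicit curve, solve this extremal problem for small slopes, and find three terms of its expansion for large slopes. The extremal Scherk type surface lies over a kite for small slopes and over a quadrilateral with no symmetry for large slopes. In particular, Kalaj's sharp bound for symmetric points, which comes from trapezoids, fails without the symmetry hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D\subset\mathbb C$ be the unit disk and let $M\subset\mathbb C\times\mathbb R$ be a minimal graph over a bounded convex domain $\Omega$. It has a conformal parameterization
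\begin{equation}\label{EW}
\D\ni z\longmapsto\Big(f(z),\ \Im\int^z 2pq\,dz\Big),\qquad p=f_z,\quad \overline{f_{\bar z}}=q^2f_z,
\end{equation}
where $f:\D\to\Omega$ is a sense-preserving harmonic diffeomorphism and $q:\D\to\D$ is holomorphic. Conversely, every such pair $(f,q)$ defines a minimal graph over $\Omega$. The Enneper--Weierstrass parameters $(p,q)$ determine the Gaussian curvature through
\begin{equation}\label{curv}
\K=-\frac{4|q'|^2}{|p|^2(1+|q|^2)^4};
\end{equation}
see Duren \cite[pp.~183--184]{Du}.

\subsection{The non-parametric form}
Write $M=\{(u,v,\ff(u,v))\}$ and $W=\sqrt{1+|\nabla\ff|^2}$. Then $\operatorname{div}(\nabla\ff/W)=0$, and at the point $f(z)$ we have
\begin{equation}\label{grad}
\ff_u+i\ff_v=\frac{2i\bar q}{1-|q|^2},\qquad W=\frac{1+|q|^2}{1-|q|^2}.
\end{equation}
We measure the slope by $W$. If $0\in\Omega$, the point of $M$ above $0$ is called the \emph{centre}.

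\section{The Heinz--Hopf--Finn--Osserman problem with prescribed slope}

This paper is concerned with the following question.

\begin{problem}\label{prob1}
Given $W\ge1$, find the supremum $\Phi(W)$ of $W^2|\K|$ at the centre, over all minimal graphs over $\D$ which have this value of $W$ at the centre.
\end{problem}

Heinz \cite{He} proved in 1952 that $|\K|$ is bounded at the centre by an absolute constant, and Hopf \cite{Ho} proved the same for $W^2|\K|$. Finn and Osserman \cite{FO} found $\Phi(1)=\pi^2/2$ by comparison with Scherk's surface over the inscribed square. Nitsche \cite{Ni} obtained the bound $\pi^2/2$ for symmetric surfaces, and Hall's inequality \cite{Ha} gives $\Phi\le16\pi^2/27$.

Kalaj \cite{K1} reduced the general problem to Scherk type surfaces over inscribed quadrilaterals, and deduced $|\K|<5.7$ and $W^2|\K|<5.8$. Kalaj and Melentijevi\'c \cite{KM} then proved the Gaussian curvature conjecture $|\K|<\pi^2/2$. After the estimate $\Phi<5.54$ of \cite{K2}, Kalaj and Zhu \cite{KZ} proved the Nitsche--Hopf conjecture
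\begin{equation}\label{KZ}
W^2|\K|<\frac{\pi^2}{2}.
\end{equation}
They also showed that $W^2|\K|\ge\pi^2/4$ at the centre of each comparison surface. These results locate $\Phi(W)$, for $W>1$, up to a factor $2$.

A sharp bound for every slope is known under an additional hypothesis. The centre is \emph{symmetric} if $\ff_u(0)=\ff_{uv}(0)=0$ after a rotation of the disk. By \cite[Theorem~3.9 and its proof]{K1}, the supremum $\Phi_{\rm sym}(W)$ over graphs with a symmetric centre is given by the Scherk type surface over an isosceles trapezoid. This suggests a second question.

\begin{problem}\label{prob2}
Is $\Phi=\Phi_{\rm sym}$?
\end{problem}

We recall the comparison theorem on which we rely. A convex quadrilateral inscribed in the unit circle is \emph{bicentric} if its two pairs of opposite sides have the same total length. A \emph{Scherk type graph} over it is a minimal graph tending to $+\infty$ on two opposite open sides and to $-\infty$ on the other two. By Jenkins and Serrin \cite{JS}, its height function is unique up to sign and an additive constant.

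\begin{proposition}[{\cite[Theorem~3.1]{K1}, \cite[Theorem~1.4]{KM}}]\label{comp}
For every minimal graph over $\D$ there is a Scherk type graph, over a bicentric quadrilateral inscribed in the unit circle and containing $0$ in its interior, which has the same $W$ and strictly larger $|\K|$ at the centre.
\end{proposition}

The cited theorems assume $\ff_{uv}(0)=0$, which can always be arranged by a rotation.

\section{The main results}

Our first result needs no condition on the centre.

\begin{theorem}\label{main}
At the centre of every minimal graph over $\D$,
\begin{equation}\label{mainineq}
W^2|\K|<\frac{\pi^2}{4}\Big(1+\frac1{1+\kappa(W^2-1)}\Big),\qquad \kappa=\frac{\pi^2}{2\pi^2+4}=0.4157\ldots
\end{equation}
The constant $\kappa$ cannot be replaced by a larger one.
\end{theorem}

To describe $\Phi$ itself we need some notation.

\begin{definition}\label{def}
For $0\le\nu\le\mu<\pi/2$, let $\Qc(\mu,\nu)$ be the open bicentric quadrilateral inscribed in the unit circle whose consecutive angles are $\frac\pi2+\mu$, $\frac\pi2-\nu$, $\frac\pi2-\mu$, $\frac\pi2+\nu$. It is a kite if $\nu=0$ and an isosceles trapezoid if $\nu=\mu$. Otherwise it has no symmetry. Put
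\begin{gather*}
P=\cos\mu,\quad S=\sin\mu,\quad Q=\cos\nu,\quad T=\sin\nu,\\
k=PQ,\quad t=P+Q,\quad N=\sqrt{1+k},\quad
\xi=\frac{S(N^2+T^2)}{Qt},\quad \eta=\frac{T(N^2+S^2)}{Pt},
\end{gather*}
and $\Pc=\{(\mu,\nu):\xi<1\}$. For $(\mu,\nu)\in\Pc$ let $(\zeta,x,y)$ be the unique solution, with $|\zeta|<\pi/2$, of
\begin{equation}\label{system}
x=\tfrac\pi2\xi-S\zeta,\qquad y=\tfrac\pi2\eta+T\zeta,\qquad t\sin\zeta+Q\cos x=P\cos y
\end{equation}
(see Lemma~\ref{centre}). Finally, set
\begin{equation}\label{LW}
L=t\cos\zeta+QS\sin x+PT\sin y,\qquad W(\mu,\nu)=\frac{L}{k(\cos x+\cos y)}.
\end{equation}
\end{definition}

\begin{theorem}\label{exact}
For every $W\ge1$,
\begin{equation}\label{max}
\Phi(W)=\max\Big\{\frac{\pi^2N^2}{L^2}:(\mu,\nu)\in\Pc,\ W(\mu,\nu)=W\Big\}\ \ge\ \frac{\pi^2}4\Big(1+\frac1{W^2}\Big).
\end{equation}
\end{theorem}

We call $\Qc(\mu,\nu)$ \emph{extremal} if it attains this maximum. The next theorem answers Problem~\ref{prob2} in the negative.

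\begin{theorem}\label{shape}
{\rm(a)} There is $W_0>1$ such that for $1<W<W_0$ the extremal quadrilateral is unique and is a kite. Thus in this range $\Phi$ is given by \eqref{system}--\eqref{max} with $\nu=0$. As $W\to1$,
\[
\Phi(W)=\frac{\pi^2}2-\frac{\pi^2(2\pi-1)}{(\pi+2)^2}(W^2-1)+O\big((W^2-1)^2\big).
\]
{\rm(b)} As $W\to\infty$,
\begin{equation}\label{asym}
\Phi(W)=\frac{\pi^2}4+\frac{\pi^2+2}{2W^2}-\frac{\pi^{3/2}+o(1)}{W^{5/2}},
\end{equation}
and the extremal quadrilaterals satisfy $\frac\pi2-\mu\sim2\nu\sim 2/\sqrt{\pi W}$. Hence they have no symmetry when $W$ is large.

In particular, $\Phi(W)>\Phi_{\rm sym}(W)$ for $1<W<W_0$ and for all large $W$.
\end{theorem}

\begin{corollary}\label{coro}
Above the center of a disk of radius $R$, every minimal graph over that disk satisfies
\[
R^2|\K|<\frac{\pi^2}{4W^2}+\frac{\pi^2+2}{2W^4},
\]
and neither coefficient can be decreased.
\end{corollary}

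\begin{remark}
The equality in \eqref{max} assembles known ingredients. These are Proposition~\ref{comp}, its sharpness \cite{K1,K2}, and the description of the Scherk family in \cite{KM,KZ}. In particular, the system \eqref{system} and the expression of $W^2|\K|$ through $L$ are due to Kalaj and Zhu. We rederive the sharpness and the description below. The new tools are the identity in Lemma~\ref{identity} and the estimates which follow it. They do not use \eqref{KZ}.

We do not compute $W_0$, and we do not identify the maximizer in \eqref{max} for intermediate slopes.
\end{remark}

\section{Proof of main results}

We first compute and estimate the curvature of Scherk type graphs, and then prove the theorems. Throughout, $c=\pi/2$ and $\gamma=1/c^2=0.40528\ldots$, so that $\kappa=1/(2+\gamma)$.

\subsection{Scherk type graphs over bicentric quadrilaterals and auxiliary results}
We use without further mention the elementary identities
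\begin{gather*}
N^2=Pt+S^2=Qt+T^2,\qquad N^4=t^2+S^2T^2,\\
S^2+T^2=2N^2-t^2,\qquad QS^2-PT^2=(Q-P)N^2 .
\end{gather*}
Writing $N^2+T^2=Qt+2T^2$ and $N^2+S^2=Pt+2S^2$, we obtain
\begin{equation}\label{delta}
Q^2(1-\xi^2)=P^2(1-\eta^2)=k^2-4N^2S^2T^2/t^2 .
\end{equation}
On $\Pc$ denote this positive number by $\delta^2$, with $\delta>0$, and put
\[
\varepsilon=\sqrt{1-\delta^2},\qquad E_0=1+\frac{\varepsilon^2}{N^2}=2-k+\frac{4S^2T^2}{t^2}.
\]
Since $P\le Q$, we have $Pt\le2k$ and $N^2+S^2\ge2$. Therefore on $\Pc$
\begin{equation}\label{basic}
\delta\le k,\qquad S\le\xi,\qquad T\le k\eta,\qquad \eta\le\xi\le\varepsilon .
\end{equation}

\subsubsection{The parameterization}
Consider a convex quadrilateral inscribed in the unit circle. After a reflection and a relabelling, its angles at the positively ordered vertices $a_1,\dots,a_4$ are as in Definition~\ref{def}. Put $\alpha=(\mu-\nu)/2$ and $\beta=(\mu+\nu)/2$. After a rotation,
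\[
a_1=e^{i(\tau-\nu)},\quad a_2=-e^{-i(\tau+\mu)},\quad a_3=-e^{i(\tau+\nu)},\quad a_4=e^{-i(\tau-\mu)},
\]
with $\beta<\tau<c-\alpha$. The sides $[a_{j-1},a_j]$, with indices modulo $4$, have lengths $\ell_{1,3}=2\sin(\tau\mp\beta)$, $\ell_{2,4}=2\cos(\tau\pm\alpha)$ and outer normals
\[
n_1=e^{i\alpha},\quad n_2=ie^{-i\beta},\quad n_3=-e^{-i\alpha},\quad n_4=-ie^{i\beta}.
\]
The condition $\ell_1+\ell_3=\ell_2+\ell_4$ is equivalent to $Ne^{i\tau}=\cos\beta+i\cos\alpha$. For every $(\mu,\nu)$ this gives exactly one $\tau\in(\beta,c-\alpha)$, and
\begin{equation}\label{tau}
N^2e^{2i\tau}=-ST+it .
\end{equation}

Let $b_j=(-1)^{j-1}\bar n_j$. The length $2\varphi_j$ of the arc $I_j$ from $b_j$ to $b_{j+1}$ equals the angle at $a_j$. Let $\theta_j(z)/\pi$ be the harmonic measure of $I_j$ at $z$. By the Rad\'o--Kneser--Choquet theorem for step functions \cite{Du,SS}, the map $f=\frac1\pi\sum\theta_ja_j$ is a diffeomorphism of $\D$ onto $\Qc(\mu,\nu)$. Its derivatives are
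\[
f_z=\frac1{2\pi}\sum_j\frac{\ell_jn_j}{b_j-z},\qquad \overline{f_{\bar z}}=-\frac1{2\pi}\sum_j\frac{\ell_jn_jb_j^2}{b_j-z}.
\]
We have $\sum\ell_jn_jb_j^m=0$ for $m=0,2$ because the polygon is closed, and for $m=1$ because it is bicentric. Hence $f_z=O(z^{-4})$ at infinity. Comparing residues gives $\overline{f_{\bar z}}=-z^2f_z$ and
\[
|f_z|\prod_j|z-b_j|=\frac{\ell_1}{2\pi}\prod_{j\ne1}|b_1-b_j|=\frac{2kt}{\pi N}.
\]
So \eqref{EW} applies with $q=iz$. The height is $\frac1\pi\sum(-1)^j\ell_j\log|z-b_j|$, and $z\to b_j$ when $f(z)$ approaches the $j$th open side. We have obtained the Scherk type graph over $\Qc(\mu,\nu)$, and we denote its height function by $\ff^\diamond$. By \eqref{curv} and \eqref{grad},
\begin{equation}\label{WK0}
W^2|\K|=\frac{\pi^2N^2}{(2tDW)^2},\qquad\text{where}\quad D=\frac{k(1-|z|^2)^2}{2\prod_j|z-b_j|}.
\end{equation}

If $e_j$ is the midpoint of $I_j$, the standard formulas for the harmonic measure of an arc read
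\[
\sin\theta_j=\frac{(1-|z|^2)\sin\varphi_j}{|z-b_j||z-b_{j+1}|},\qquad
\cot\theta_j=\frac{(1+|z|^2)\cos\varphi_j-2\Re(\bar ze_j)}{(1-|z|^2)\sin\varphi_j}.
\]
The first gives $D=Q\sin\theta_1\sin\theta_3=P\sin\theta_2\sin\theta_4$. Since $2i\sum e_j\sin\varphi_j=\sum(b_{j+1}-b_j)=0$, the second gives
\[
(1+S)\cot\theta_1+(1-T)\cot\theta_2+(1-S)\cot\theta_3+(1+T)\cot\theta_4=2tW .
\]
Now put
\[
x=\theta_3-\theta_1,\quad y=\theta_2-\theta_4,\quad \sigma=\theta_2+\theta_4=c-\zeta,\quad \sigma'=\theta_1+\theta_3=c+\zeta .
\]
The last two relations become
\begin{gather}
2D=Q(\cos x+\sin\zeta)=P(\cos y-\sin\zeta),\label{D}\\
2tDW=t\cos\zeta+QS\sin x+PT\sin y .\label{L}
\end{gather}
Moreover,
\begin{equation}\label{pos}
\begin{split}
-\sum_j\theta_ja_j&=e^{i\tau}(Qx+iT\sigma')+e^{-i\tau}(Py-iS\sigma)\\
&=Qe^{i\tau}(x-c\xi+S\zeta)+Pe^{-i\tau}(y-c\eta-T\zeta).
\end{split}
\end{equation}
The second line uses $ite^{-i\tau}=N^2e^{i\tau}+STe^{-i\tau}$, which is \eqref{tau}, and its conjugate.

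\subsubsection{The centre}

\begin{lemma}\label{centre}
We have $0\in\Qc(\mu,\nu)$ if and only if $(\mu,\nu)\in\Pc$. In this case the values of $\zeta,x,y$ at the centre form the unique solution of \eqref{system}, and they depend analytically on $(\mu,\nu)$. At the centre, $W=W(\mu,\nu)$, $W^2|\K|=\pi^2N^2/L^2$, and
\begin{equation}\label{order}
\zeta\ge0,\quad 0\le y\le x<\sigma,\quad x\le c\varepsilon,\quad 2D\le\delta,\quad W\ge E_0/\delta .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $f(z)=0$. Since $e^{\pm i\tau}$ are independent over $\mathbb R$, equations \eqref{pos} and \eqref{D} give \eqref{system}. Also $\theta_3=|\sum_{j\ne3}\theta_ja_j|<\pi-\theta_3$, that is, $x<\sigma$. Clearly $x<\sigma'$. Hence $c\xi\le x+|\zeta|<c$. Conversely, if $\xi<1$, then $(\zeta,x,y)=(0,c\xi,c\eta)$ corresponds to positive weights for which \eqref{pos} vanishes, so $0\in\Qc(\mu,\nu)$.

Let $g(s)=t\sin s+Q\cos(c\xi-Ss)-P\cos(c\eta+Ts)$. For $|s|<c$ the arguments of the cosines lie in $[0,\pi)$ by \eqref{basic}, so $g'(s)>0$. This proves uniqueness and analyticity. The formulas for $W$ and $W^2|\K|$ follow from \eqref{WK0}--\eqref{L}.

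The function $F(s)=\cos(cs)/\sqrt{1-s^2}$ decreases on $[0,1)$, by the product formula for the cosine. Thus $g(0)=\delta(F(\xi)-F(\eta))\le0$, so $\zeta\ge0$ and $x\le c\xi\le c\varepsilon$. By \eqref{D}, $\cos y\ge\cos x$, so $y\le x$.

Put $h=\sin\zeta/D\ge0$. Solving \eqref{D} for the cosines and squaring, we get
\begin{equation}\label{sq}
\begin{split}
Q^2\sin^2x&=Q^2\cos^2\zeta-4D^2(1-Qh),\\
P^2\sin^2y&=P^2\cos^2\zeta-4D^2(1+Ph).
\end{split}
\end{equation}
By \eqref{system} and \eqref{basic}, $x\ge\xi\sigma$ and $y\ge\eta\sigma$. Concavity of the sine on $[0,\sigma]$ gives $\sin x\ge\xi\cos\zeta$ and $\sin y\ge\eta\cos\zeta$. Hence $2D\le\delta\cos\zeta$ by the second line of \eqref{sq}. On the other hand,
\[
2tDW\ge(t+QS\xi+PT\eta)\cos\zeta=tE_0\cos\zeta .
\]
The last two inequalities of \eqref{order} follow.
\end{proof}

From now on $(\mu,\nu)\in\Pc$ and everything is evaluated at the centre. Define $E$ by
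\begin{equation}\label{defE}
W^2|\K|=\frac{\pi^2}4\Big(1+\frac E{W^2}\Big),\qquad\text{that is,}\qquad E=\frac{4N^2-L^2}{4t^2D^2}.
\end{equation}
Besides $h=\sin\zeta/D$, we shall use
\[
d=h-(Q-P),\qquad H=1-Qh,\qquad \lambda=\frac{\zeta\cot\zeta}{\sigma},\qquad J(s)=\frac{\sin s-(s/\sigma)\sin\sigma}{\cos s-\cos\sigma},
\]
where $\zeta\cot\zeta=1$ for $\zeta=0$. By \eqref{D},
\begin{equation}\label{three}
Q(\cos x-\cos\sigma)=2DH,\qquad Q(\cos x-\cos\sigma')=P(\cos y-\cos\sigma)=2D .
\end{equation}
In particular $0<H\le1$. By Cauchy's mean value theorem, $J(s)=s(1-r\cot r)/r^2$ for some $r\in(s,\sigma)$. The function $(1-r\cot r)/r^2$ is a power series in $r^2$ with positive coefficients, and it equals $\gamma$ at $r=c$. Hence
\begin{equation}\label{J}
0\le J(s)\le\gamma s\qquad(0\le s<\sigma).
\end{equation}

\subsubsection{An identity for the curvature}
Both the numerator and the denominator of $E$ in \eqref{defE} tend to zero as $W\to\infty$. The following lemma removes this cancellation.

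\begin{lemma}\label{identity}
We have
\begin{equation}\label{id}
E=E_0+\frac{N^2}{t^2}\big(d^2+|Z|^2\big),\qquad Z=e^{i\tau}\big(HJ(x)-iTh\lambda\big)+e^{-i\tau}J(y).
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
Y=e^{i\tau}(Q\sin x+iT\cos\zeta)+e^{-i\tau}(P\sin y-iS\cos\zeta).
\]
Expand $N^2|Y|^2$ using \eqref{tau}. Its mixed terms cancel those of $L^2$, and we obtain
\begin{align*}
L^2+N^2|Y|^2={}&(N^2+S^2)Q^2\sin^2x+(N^2+T^2)P^2\sin^2y\\
&+\big(N^2(S^2+T^2)+2S^2T^2+t^2\big)\cos^2\zeta .
\end{align*}
Substituting \eqref{sq} turns the right side into
\[
4N^2\cos^2\zeta-4D^2\big(4N^2-t^2-2N^2(Q-P)h\big).
\]
Now $\cos^2\zeta=1-D^2h^2$ and $4N^2-t^2-N^2(Q-P)^2=4N^4-(1+N^2)t^2=t^2E_0$. Therefore
\[
L^2+N^2|Y|^2=4N^2-4D^2(t^2E_0+N^2d^2).
\]
It remains to show that $Y=2DZ$. The first line of \eqref{pos} vanishes at the centre. Subtracting $\sin\sigma/\sigma$ times that line from $Y$ gives
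\[
Y=e^{i\tau}\Big(Q(\cos x-\cos\sigma)J(x)-\frac{2iT\zeta\cos\zeta}\sigma\Big)+e^{-i\tau}P(\cos y-\cos\sigma)J(y).
\]
This equals $2DZ$ by \eqref{three}.
\end{proof}

By \eqref{tau},
\begin{equation}\label{Z}
|Z|^2=H^2J(x)^2+J(y)^2+T^2h^2\lambda^2+\frac{2J(y)}{N^2}\big(tTh\lambda-STHJ(x)\big).
\end{equation}

\subsubsection{Estimates of the remainder}

\begin{lemma}\label{small}
We have $|d|\le0.254\,P\varepsilon^2$, $H\le1.7\,k$ and $\lambda\le0.72$.
\end{lemma}

\begin{proof}
The two terms in the first line of \eqref{pos} have equal moduli. This can be written as
\begin{equation}\label{moduli}
\sigma^2-x^2=T^2(\sigma'^2-x^2)+P^2(\sigma^2-y^2).
\end{equation}
Define $\phi$ by $\phi(r^2)=\sin r/r$, and for $0\le a<b<\pi$ let
\[
\Delta(a,b)=\frac{2(\cos a-\cos b)}{b^2-a^2}=\int_0^1\phi\big((1-s)a^2+sb^2\big)\,ds .
\]
Since $0\le\sin r-r\cos r\le r^3/3$ on $[0,\pi]$, we have $-1/6\le\phi'\le0$ on $[0,\pi^2]$. So $\Delta$ decreases in each of $a^2$ and $b^2$, at a rate at most $1/12$. By \eqref{three}, equation \eqref{moduli} becomes
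\begin{equation}\label{H}
T^2+k-Qd=H=T^2R_1+kR_2,\qquad R_1=\frac{\Delta(x,\sigma)}{\Delta(x,\sigma')},\quad R_2=\frac{\Delta(x,\sigma)}{\Delta(y,\sigma)} .
\end{equation}
By \eqref{order}, $R_1\ge1\ge R_2$. As $\Delta(0,\sigma)\ge\Delta(0,c)=8/\pi^2$,
\[
R_2\ge\frac{\Delta(x,\sigma)}{\Delta(0,\sigma)}\ge1-\frac{\pi^2x^2}{96}\ge1-\frac{\pi^4}{384}\varepsilon^2\ge1-0.254\,\varepsilon^2 .
\]
Thus \eqref{H} gives $d\le0.254P\varepsilon^2$. Using $2D\le\delta\le k$ and $Q-P\le1-k$, we get
\[
\sin\zeta=Dh\le\tfrac12\big(k(1-k)+0.254\,\delta(1-\delta^2)\big)<0.174 .
\]
Hence $\zeta<0.175$ and $\lambda\le1/\sigma<0.72$. Since $\Delta(x,\sigma')\ge\sin\sigma'/\sigma'$ and $\sigma'^2-\sigma^2=2\pi\zeta$, it also follows that
\[
R_1\le1+\frac{\pi\zeta}6\cdot\frac{c+\zeta}{\cos\zeta}<1.17 .
\]
Now \eqref{H} and $T\le k\varepsilon$ give $-d\le0.17P\varepsilon^2$ and $H\le k(1+1.17k)$. The last bound gives $H\le1.7k$ if $k\le0.59$. For larger $k$ we have $H\le1\le1.7k$.
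\end{proof}

\begin{proposition}\label{est}
On $\Pc$,
\begin{equation}\label{Ebound}
0\le E-1\le\frac{\varepsilon^2}{1+k}\min\{2.3,\ 1+\gamma+1.4\,k\}.
\end{equation}
\end{proposition}

\begin{proof}
The lower bound is clear from \eqref{id}. By the definition of $\eta$ and Lemma~\ref{small},
\[
\frac{N^2Th}t=\frac{\eta N^2Ph}{N^2+S^2}\le\varepsilon\,\frac{(1+k)(k-0.746P^2)}{2+k-P^2}.
\]
For fixed $k$ the last fraction decreases in $P^2$, and $P^2\ge k^2$. Hence
\[
\frac{N^2Th}t\le\varepsilon B,\qquad B=\frac{k(1-0.746k)}{2-k}\le\min\{0.336,\ k/2\}.
\]
By \eqref{J} and \eqref{order}, $J(x)$ and $J(y)$ lie in $[0,\varepsilon/c]$. Also $d^2\le0.065k\varepsilon^2$, because $P^2\le k$. Insert these bounds in \eqref{id} and \eqref{Z}, and discard the negative term of \eqref{Z}. Since $\lambda^2B+2\lambda/c\le1.1$, we obtain
\[
N^2(E-E_0)\le\varepsilon^2\Gamma,\qquad \Gamma=\frac{N^4}{t^2}\big(\gamma+\gamma H^2+0.065k\big)+1.1B .
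\]
The positivity of \eqref{delta}, together with $ST\le1-k$ and $t^2\ge4k$, gives
\[
\frac{N^4}{t^2}-1=\frac{S^2T^2}{t^2}\le\min\Big\{\frac{k^2}{4(1+k)},\frac{(1-k)^2}{4k}\Big\}\le\min\Big\{\frac k8,\ 0.06\Big\}.
\]
For the bound $0.06$, use the first fraction when $k\le0.62$ and the second otherwise. As $H^2\le\min\{1,1.7k\}$, we conclude that
\begin{align*}
\Gamma&\le1.06(2\gamma+0.065)+1.1\cdot0.336<1.3,\\
\Gamma&\le\gamma+k\big(\gamma/8+1.06(1.7\gamma+0.065)+0.55\big)<\gamma+1.4k .
\end{align*}
Since $N^2(E_0-1)=\varepsilon^2$, this proves \eqref{Ebound}.
\end{proof}

\subsubsection{Approximation by graphs over the disk}
The next lemma is due to Finn and Osserman \cite{FO} for the square. Kalaj \cite{K1,K2} extended it by means of the Beltrami equation. We give a proof by a calibration argument.

\begin{lemma}\label{approx}
Let $(\mu,\nu)\in\Pc$. There are minimal graphs over $\D$ whose gradient at $0$ is $\nabla\ff^\diamond(0)$ and whose curvature at the centre is arbitrarily close to that of $\ff^\diamond$.
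\end{lemma}

\begin{proof}
Write $\Qc=\Qc(\mu,\nu)$. By \eqref{grad}, the divergence-free field $X=\nabla\ff^\diamond/W$ equals $2\bar z/(1+|z|^2)$ at $f(z)$. So it tends to $(-1)^{j-1}n_j$ on the $j$th open side. Extend it by this constant to the circular segment cut off by that side. Then $X$ is continuous and weakly divergence-free in $\D$.

Let $\mathbf g_m$ equal $\max\{-m,\min\{\ff^\diamond,m\}\}$ on $\Qc$, and $(-1)^{j-1}m(1+\operatorname{dist}_j)$ on the $j$th segment. Here $\operatorname{dist}_j$ is the distance to the line of the $j$th side. This function is locally Lipschitz in $\D$. Fix $\rho<1$, and let $\ff_m$ solve the minimal surface equation in $\rho\D$ with boundary values $\mathbf g_m$. It minimizes area among $W^{1,1}$ functions with these boundary values \cite[Chapters~14--15]{Gi}. On this class the functional
\[
\mathcal I(\mathbf g)=\int_{\rho\D}\Big(\sqrt{1+|\nabla\mathbf g|^2}-X\cdot\nabla\mathbf g-\sqrt{1-|X|^2}\Big)
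\]
differs from the area by a constant, and its integrand is nonnegative. Hence
\[
\mathcal I(\ff_m)\le\mathcal I(\mathbf g_m)\le\operatorname{area}\{|\ff^\diamond|\ge m\}+\pi\big(\sqrt{1+m^2}-m\big)\to0 .
\]

Let $\mathbf n_m$ and $\mathbf n^\diamond$ be the upward unit normals. On $\Qc\cap\rho\D$ the integrand of $\mathcal I(\ff_m)$ is $W_m(1-\mathbf n_m\cdot\mathbf n^\diamond)\ge\frac12|\mathbf n_m-\mathbf n^\diamond|^2$. So $\mathbf n_m\to\mathbf n^\diamond$ in $L^2$ there. Moreover $\|D\mathbf n_m\|\le W_m|\K_m|^{1/2}$, which is locally bounded uniformly in $m$ by Hopf's inequality \cite{Ho}. Thus $\nabla\ff_m\to\nabla\ff^\diamond$ uniformly near $0$. By interior elliptic estimates the second derivatives converge as well.

The Hessian of $\ff^\diamond$ at $0$ is invertible, because $\K\ne0$. So there are points $w_m\to0$ with $\nabla\ff_m(w_m)=\nabla\ff^\diamond(0)$. Restrict $\ff_m$ to the disk of radius $\rho-|w_m|$ about $w_m$, and rescale the graph to lie over $\D$. The curvatures at the centre tend to $\rho^2$ times that of $\ff^\diamond$. Finally let $\rho\to1$.
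\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $C=1+\gamma$, so that $\kappa=1/(1+C)$. By Proposition~\ref{comp} and \eqref{defE}, it suffices to show that on $\Pc$
\begin{equation}\label{goal}
E-1\le C\,\frac{W^2-1}{W^2+C}.
\end{equation}
Since $\varepsilon^2\ge1-k^2$, we have $E_0^2\ge1+b\varepsilon^2$ with $b=(3-k)/(1+k)$. By \eqref{order}, $W^2\ge(1+b\varepsilon^2)/(1-\varepsilon^2)$. The right side of \eqref{goal} increases with $W$, so it is at least
\[
\frac{C(1+b)\varepsilon^2}{(1+C)(1-\varepsilon^2)+(1+b)\varepsilon^2}\ \ge\ \frac{\varepsilon^2}{1+k}\min\Big\{\frac{4C}{1+C},\ C(1+k)\Big\}.
\]
Here $4C/(1+C)>2.3$ and $C(1+k)>1+\gamma+1.4k$. So \eqref{goal} follows from Proposition~\ref{est}.

Since $\pi^2/(4\kappa)=(\pi^2+2)/2$, the optimality of $\kappa$ follows from \eqref{asym}, which is proved below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
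The function $W(\mu,\nu)$ is continuous on $\Pc$ and is at least $1/\delta\ge1/k$. So its level sets are compact. They are nonempty for every $W\ge1$, because $\Pc$ contains all points $(\mu,0)$ and $W(0,0)=1$. The equality in \eqref{max} now follows from Proposition~\ref{comp} and Lemmas~\ref{centre} and~\ref{approx}. The inequality is $E\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shape}]
(a) Since $k\ge1/W$, only quadrilaterals close to the square occur when $W$ is close to $1$. Put $\mathcal A=L/2$ and $\mathcal B=(\cos x+\cos y)/2$.

The expressions $\cos x$, $\cos y$, $S\sin x$, $T\sin y$ are even in $S$ and in $T$. So, by the implicit function theorem, $\zeta$, $\mathcal A$ and $\mathcal B$ extend analytically in $(P,Q)$ to a neighborhood of $(1,1)$. Exchanging $P$ and $Q$ changes the sign of $\zeta$ and preserves $\mathcal A$ and $\mathcal B$. Hence $\mathcal A$ and $\mathcal B$ are analytic functions of
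\[
r=1-k,\qquad s=(Q-P)^2 .
\]
Near the square, $\Pc$ is the set $r\ge0$, $0\le s\le r^2$.

On the trapezoids, $s=0$, we have $\zeta=0$, $S^2=r$ and $x=y=cS/k$. This gives
\begin{align*}
\mathcal A&=\sqrt k\,(1+S\sin x)=1+(c-\tfrac12)r-\big(\tfrac{c^3}6-\tfrac c2+\tfrac18\big)r^2+O(r^3),\\
\mathcal B&=\cos x=1-\tfrac{c^2}2r+\big(\tfrac{c^4}{24}-c^2\big)r^2+O(r^3).
\end{align*}
On the kites, $s=r^2$, we have $y=0$, $S^2=2r-r^2$, $x=S(c-\zeta)$ and $(2-r)\sin\zeta=1-r-\cos x$. So $\zeta=\frac12(c^2-1)r+O(r^2)$, and
\begin{align*}
\mathcal A&=1+(c-\tfrac12)r-\big(\tfrac{c^4}8+\tfrac{c^3}3+\tfrac{c^2}4+\tfrac c2-\tfrac38\big)r^2+O(r^3),\\
\mathcal B&=1-\tfrac{c^2}2r+\big(\tfrac{c^4}{12}+\tfrac{c^3}2+\tfrac{c^2}4-\tfrac c2\big)r^2+O(r^3).
\end{align*}
Subtracting, we find that at the origin
\begin{align*}
\mathcal A_s&=-\big(\tfrac{c^4}8+\tfrac{c^3}6+\tfrac{c^2}4+c-\tfrac12\big)=-3.0946\ldots,\\
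\mathcal B_s&=\tfrac{c^4}{24}+\tfrac{c^3}2+\tfrac{5c^2}4-\tfrac c2=4.4904\ldots
\end{align*}
Let $U=\log W(\mu,\nu)=\log\frac{\mathcal A}{(1-r)\mathcal B}$ and $V=\log(W^2|\K|)=\log\frac{\pi^2(2-r)}{4\mathcal A^2}$. At the origin,
\[
U_r=\tfrac12(1+c)^2,\quad U_s=-7.5850\ldots,\qquad V_r=\tfrac12-\pi,\quad V_s=6.1892\ldots
\]
Thus the level curves of $U$ near the origin are graphs $r=r(s)$ with bounded positive derivative. The derivative of $V$ along them is close to
\[
V_s-V_rU_s/U_r=0.125\ldots>0 .
\]
The function $s-r(s)^2$ is increasing. So, for $W>1$ close to $1$, the level curve meets $\Pc$ in an arc which starts at a trapezoid and ends at a kite, and $V$ increases strictly along this arc. Hence the kite is the only extremal. Finally $s=O(r^2)$, so $W^2-1=2U_rr+O(r^2)$ and $\Phi=\frac{\pi^2}2(1+V_rr)+O(r^2)$. This is the stated expansion.

(b) Consider first any point of $\Pc$ with $k$ small, and put $\psi=c-y\in(0,c]$. From $T\le k$ and Lemma~\ref{small} we get
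\begin{gather*}
P=k+O(k^3),\qquad t=1+k+O(k^2),\qquad E_0=2-k+O(k^2),\\
d=O(k),\qquad H=O(k),\qquad h=1+O(k).
\end{gather*}
By \eqref{D}, $2D=P(\sin\psi-Dh)$. Hence $2D=k\sin\psi\,(1+O(k))$ and $\zeta=O(k\psi)$. Since $E$ is bounded, \eqref{defE} gives $L=2+O(k)$. Therefore
\begin{equation}\label{kW}
k\,W(\mu,\nu)\sin\psi=2+O(k).
\end{equation}
Further, $\lambda=1/c+O(k)$ and $T=\frac12k\eta+O(k^2)=ky/\pi+O(k^2)$. So \eqref{id} and \eqref{Z} give
\begin{equation}\label{E1}
E=2-k+(1-k)J(y)^2+\gamma kyJ(y)+O(k^2).
\end{equation}
As a function of $(y,\sigma)$, $J(y)/y$ is a quotient of divided differences, so it is analytic near $(c,c)$. For $\sigma=c$ we have $J(y)=(\cos\psi-1+\psi/c)/\sin\psi$. Hence $J(y)=1/c-\psi/2+O(\psi^2+k\psi)$ for small $\psi$, and
\begin{equation}\label{E2}
E=2+\gamma-k-\psi/c+O(k^2+\psi^2).
\end{equation}

Now let $W$ be large. Choose $\mu$ with $\cos\mu=2/\sqrt{\pi W}$, and let $\nu$ increase from $0$ until $\xi$ first reaches $1$. This happens because $\xi=S/P^2>1$ for $\nu=\mu$. By \eqref{kW}, $W(\mu,0)=O(\sqrt W)$. By \eqref{order}, $W(\mu,\nu)$ tends to infinity at the other end. So $W(\mu,\nu)=W$ for some $\nu$. At this point $k\sim\psi/c\sim2/\sqrt{\pi W}$ by \eqref{kW}, and
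\begin{equation}\label{E3}
E=2+\gamma-\frac{4+o(1)}{\sqrt{\pi W}}.
\end{equation}

For an extremal quadrilateral, $E$ is at least as large as this. Since $1.4<1+\gamma$, inequality \eqref{Ebound} then forces $k\to0$ as $W\to\infty$. Next, \eqref{E1} and \eqref{J} force $\psi\to0$. Now \eqref{kW} and \eqref{E2} give
\[
k\cdot\frac\psi c=\frac{4+o(1)}{\pi W},\qquad k+\frac\psi c\le\frac{4+o(1)}{\sqrt{\pi W}} .
\]
By the inequality of arithmetic and geometric means, this is possible only if $k\sim\psi/c\sim2/\sqrt{\pi W}$. So \eqref{E3} holds for the extremals as well, and \eqref{defE} turns it into \eqref{asym}. Also $\frac\pi2-\mu\sim P\sim k$ and $\nu\sim T\sim k/2$, so $0<\nu<\mu$ for large $W$.

In both (a) and (b) the trapezoid is not extremal. Hence $\Phi>\Phi_{\rm sym}$ in these ranges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
Rescale to $R=1$ and use $1+\kappa(W^2-1)>\kappa W^2$ in \eqref{mainineq}. Both coefficients are optimal by \eqref{asym}.
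\end{proof}

\end{document}
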